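\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[Dimension-free stability of algebraic relations]{Dimension-free stability of algebraic relations for functions of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the mappings of bounded degree in independent random variables whose distribution is concentrated near a real algebraic set $Y$. Every such mapping is close to a decision tree of bounded depth whose leaves are polynomial mappings into $Y$ composed with functions of bounded degree. The error bounds are polynomial. They depend neither on the number of variables nor on their distributions, about which nothing is assumed. If each variable takes boundedly many values, an approximate solution of a system of polynomial equations is close to an exact solution of the same degree. For general variables this last assertion is false. As consequences, we obtain an inverse theorem for small-ball probabilities near algebraic sets on the discrete cube, and an analogue of the Nourdin--Nualart--Poly dichotomy for any number of components and arbitrary marginals.
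\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\mu)=\prod_{i=1}^n(\Omega_i,\mu_i)$ be a product of probability spaces. A function on $\Omega$ has \emph{degree at most $d$} if it is a finite sum of measurable functions, each depending on at most $d$ coordinates. Polynomials of degree at most $d$ in independent real random variables are examples. Functions of negative degree are zero, and the degree of a mapping is understood componentwise. We write $|\cdot|$ for the maximum norm on $\R^k$.

Let $Y\subset\R^k$ be a nonempty real algebraic set. We can write $Y=\{H=0\}$ with a single polynomial $H$. One can produce $Y$-valued mappings of low degree by substituting functions into a polynomial mapping with values in $Y$, and by branching on a few coordinates. Accordingly, we call $g\colon\Omega\to Y$ a \emph{$Y$-tree of degree $d$ and complexity $B$} if there is a decision tree of depth at most $B$ such that, on each leaf,
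\[
g=\Phi(w_1,\ldots,w_s),\qquad 0\le s\le B.
\]
Here $w_j$ is a function of the unqueried coordinates of degree at most $e_j$, where $1\le e_j\le d$, and $\Phi\colon\R^s\to\R^k$ is a polynomial mapping with $\Phi(\R^s)\subset Y$, of weighted degree at most $d$ for the weights $e_j$. Each node of the tree queries one coordinate and branches according to a finite measurable partition of the corresponding factor. Such a mapping $g$ has degree at most $B+d$.

Our main result says that these constructions account for all mappings concentrated near $Y$.

\begin{theorem}\label{th-main}
For every $d\in\mathbb N$ and every polynomial $H$ with $Y=\{H=0\}\ne\varnothing$, there is $B=B(d,H)$ with the following property. Let $(\Omega,\mu)$ be any product probability space, let $f\colon\Omega\to\R^k$ have degree at most $d$, and let $\eta,\sigma\in(0,\frac12]$. If
\begin{equation}\label{eq-hyp}
\mu\bigl(|f|>\eta^{-1}\ \text{ or }\ |H(f)|>\eta^B\bigr)\le\sigma^B,
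\end{equation}
then there is a $Y$-tree $g$ of degree $d$ and complexity $B$ such that
\begin{equation}\label{eq-concl}
\mu\bigl(|f-g|>\eta\bigr)\le\sigma.
\end{equation}
\end{theorem}

After a change of $B$, one may replace $|H(f)|$ in \eqref{eq-hyp} by $\operatorname{dist}(f,Y)$. By Chebyshev's inequality, the bounds $\|f\|_{L^2(\mu)}\le1$ and $\|\operatorname{dist}(f,Y)\|_{L^2(\mu)}\le\varepsilon$ therefore give a $Y$-tree $g$ with
\[
\mu\bigl(|f-g|>C\varepsilon^\alpha\bigr)\le C\varepsilon^\alpha,
\]
where $C$, $\alpha>0$ and the complexity of $g$ depend only on $d$ and $Y$. In particular, the complexity does not grow as $\varepsilon\to0$. If $Y$ contains no nonconstant polynomial curve, for instance if $Y$ is compact, then $g$ is constant on each leaf.

Algebraic relations are the obstruction to regularity of polynomial random vectors. In the Gaussian case this was made precise by Nourdin, Nualart, and Poly \cite{NNP}. For log-concave measures, Kosov and Zhukova \cite{KZ} obtained dimension-free small-ball and smoothness estimates from the absence of approximate polynomial relations between the components. For two components and product measures with bounded densities, Kosov \cite{Kos-AC,Kos-MB} showed that linear independence of the leading terms already gives quantitative nondegeneracy. The examples in \cite{Kos-MB} show that this criterion fails for three components. This raises the question of which mappings nearly satisfy an algebraic relation. Theorem~\ref{th-main} answers it for any number of components, with no density or moment assumptions.

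For finite $Y$ the question is classical in the analysis of Boolean functions. The case of the uniform measure on the cube and $Y=\{\pm1\}$ is the subject of the theorems of Friedgut, Kalai, and Naor \cite{FKN} and of Kindler and Safra \cite{KS}. Sums of general independent variables were treated in \cite{JOW,RS}, and finite sets $Y$ on the biased cube in \cite{DFH}. In their settings these results have much better error bounds than ours. We know of no earlier result covering general algebraic sets, even on the uniform cube, or arbitrary marginals in every degree. The regularity theorems for polynomials in \cite{Kane,HMP,Jones} are related, but they require Gaussian variables or moment assumptions and do not produce exact solutions.

\begin{remark}
A polynomial loss in \eqref{eq-concl} cannot be avoided, the queries must be adaptive, and $Y$ cannot be an arbitrary semialgebraic set; see Examples~\ref{ex-loss}--\ref{ex-halfline}. We give no explicit bound for $B$.
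\end{remark}

\subsection{Bounded alphabets}

If the factors have boundedly many points, the degree need not increase.

\begin{theorem}\label{th-finite}
For $d$ and $H$ as in Theorem~\ref{th-main} and $q\in\mathbb N$, there is $B=B(d,H,q)$ with the following property. If every $\Omega_i$ has at most $q$ points, $f$ has degree at most $d$, and \eqref{eq-hyp} holds with $\eta,\sigma\in(0,\frac12]$, then \eqref{eq-concl} holds for some mapping $g\colon\Omega\to Y$ of degree at most $d$.
\end{theorem}

The constant does not depend on the probabilities of the points, so the theorem holds uniformly over all biased cubes. The restriction on the alphabets is essential. Without it, Theorem~\ref{th-finite} would imply a polynomial bound in the triangle removal lemma, which is false; see Example~\ref{ex-triangle}.

On the uniform cube it suffices that a fixed positive part of the mass lie near $Y$.

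\begin{corollary}\label{cor-cube}
For $d$ and $H$ as above there is $\alpha>0$, and for every $\delta>0$ there is $K$, with the following property. Let $\mu$ be the uniform measure on $\{\pm1\}^n$, let $\varepsilon>0$, and let $f$ have degree at most $d$ and satisfy
\[
\|f\|_{L^2(\mu)}\le1,\qquad \mu\bigl(|H(f)|\le\varepsilon\bigr)\ge\delta.
\]
Then there are a subcube $Q$ of codimension at most $K$ and a mapping $g\colon Q\to Y$ of degree at most $d$ such that $\|f-g\|_{L^2(Q)}\le K\varepsilon^\alpha$.
\end{corollary}

Here $Q$ carries the uniform probability measure. For $d=1$, the probability of hitting an algebraic set exactly was studied in \cite{FKS}.

\subsection{The leading terms}

Let $F$ have degree at most $r$, and let $J\subset[n]=\{1,\ldots,n\}$. We say that $F$ is \emph{$(a,\sigma)$-low off $J$} (in degree $r$) if $F=G+E$, where
\begin{itemize}
\item $G$ has degree at most $r-1$ in $x_{J^c}$ for every fixed value of $x_J$;
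\item $E$ depends only on $x_{J^c}$, and $\mu(|E|>a)\le\sigma$.
\end{itemize}
The restrictions of $F$ to two slices $x_J=\xi$ and $x_J=\xi'$ differ by a function of degree at most $r-1$. Hence it suffices to find such a decomposition on one slice. By Fubini's theorem, the property is preserved when $J$ is enlarged.

\begin{corollary}\label{cor-top}
Under the assumptions of Theorem~\ref{th-main}, let $m=\dim Y$. There are a set $J$ of at most $B$ coordinates and a subspace $L\subset\R^k$ with
\[
\operatorname{codim}L\le\binom{d+m-1}{d}
\]
such that $\sum_ic_if_i$ is $(\eta,\sigma)$-low off $J$ in degree $d$ for every $c\in L$ with $\sum_i|c_i|=1$.
\end{corollary}

Thus, if $(f_1,f_2)$ is concentrated near an algebraic curve, then its leading terms are nearly proportional outside boundedly many coordinates. This is the analogue, for arbitrary marginals, of the dichotomy conjectured in \cite{NNP}, proved for Wiener chaos in \cite{NT}, and extended to bounded densities in \cite{Kos-AC}. The binomial coefficient is the number of monomials of degree $d$ in $m$ variables, and it indicates what replaces that dichotomy for $k>2$. Our notion of degree is coarser than the polynomial degree, and we do not recover the determinant inequality of \cite{Kos-MB}.

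\subsection{Ingredients of the proof}

The main ingredient is the following algebraic estimate. It says that a nontrivial approximate relation allows one to express one of the functions through the others and through functions of lower degree. In this statement the factors $\Omega_i$ are finite.

\begin{theorem}\label{th-algebr}
Let $s\ge0$ and $e_1,\ldots,e_s,D\in\mathbb N$. There is $p\in\mathbb N$, and for every $N\in\mathbb N$ there is $B\ge N$, with the following property. Let $\eta,\sigma\in(0,\frac12]$. Let $P$ be a polynomial in $s$ variables of degree at most $D$ whose coefficients are bounded by $\eta^{-1}$. Let $w=(w_1,\ldots,w_s)$, where $w_j$ has degree at most $e_j$, and suppose that
\[
\mu\bigl(|w|>\eta^{-1}\ \text{ or }\ |P(w)|>\eta^B\bigr)\le\sigma^B.
\]
Then one of the following holds.

{\rm(a)} All coefficients of $P$ are bounded by $\eta^N$.

{\rm(b)} There are $\theta\in[1,B/N]$, a set $J$ with $|J|\le p$, an integer $e\ge1$, numbers $(c_j)_{j\colon e_j=e}$ with $\max|c_j|=1$, and at most $p$ pairs of functions $u_l,v_l$, of degrees at most $b_l$ and $e-b_l$ with $1\le b_l<e$, such that, for $\eta_1=\eta^\theta$ and $\sigma_1=\sigma^\theta$,
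\[
\mu\Bigl(\max_l\max(|u_l|,|v_l|)>\eta_1^{-p}\Bigr)\le\sigma_1^N
\]
and the function
\[
\sum_{j\colon e_j=e}c_jw_j-\sum_lu_lv_l
\]
is $(\eta_1^N,\sigma_1^N)$-low off $J$ in degree $e$.
\end{theorem}

It is essential that $p$ does not depend on $N$. Theorems~\ref{th-main} and~\ref{th-finite} follow by induction on the degrees of the unknown functions, and the induction ends with the finite-dimensional \L ojasiewicz inequality.

The scheme of replacing a function by products of functions of lower degree is well known; see \cite{GT,Kane,AH}. So is the idea of differentiating a minimal relation \cite{ESS}. The difficulty here is that a general product space offers no derivatives, no hypercontractivity, and no comparison of norms. We replace derivatives by differences along blocks of coordinates, as in the decoupling arguments of \cite{dlPMS,CTV}. Hypercontractivity and Friedgut's junta theorem are applied only to the random choice of the blocks, whose distribution is at our disposal.

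\subsection{Structure of the paper}

Theorem~\ref{th-algebr} is proved in Section~\ref{sect-algebr}, and Theorems~\ref{th-main} and~\ref{th-finite} in Section~\ref{sect-main}. Section~\ref{sect-cor} contains the proofs of the two corollaries, and Section~\ref{sect-ex} the examples.

\section{Algebraic estimate}\label{sect-algebr}

Throughout this section the factors $\Omega_i$ are finite.

\subsection{Lemmas on differences}

We use two standard results; see \cite[Chapters 8--10]{OD}.

First, let $Z$ have degree at most $r$ on a product of finite spaces all of whose points have probability at least $\lambda$. Hypercontractivity and the Paley--Zygmund inequality give
\begin{equation}\label{eq-PZ}
\Prob\bigl(|Z|\ge\tfrac12\|Z\|_2\bigr)\ge c(r,\lambda)>0.
\end{equation}

Second, let $\nu_\lambda$ be the law of the random subset of $[n]$ that contains each element independently with probability $\lambda$. Let $\mathcal F$ be an increasing family of sets, and suppose that $\frac{d}{d\lambda}\nu_\lambda(\mathcal F)\le M$ at some $\lambda\in[\lambda_0,\frac12]$. By Russo's formula and Friedgut's junta theorem \cite{Fr}, for each $\varepsilon>0$ there is a $\{0,1\}$-valued function $\varphi$, depending on at most $C(M,\lambda_0,\varepsilon)$ coordinates, with $\nu_\lambda(\varphi\ne1_{\mathcal F})\le\varepsilon$.

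The next lemma is a variant of an argument of Dinur and Friedgut \cite{DF}.

\begin{lemma}\label{lem-family}
Let $t\in\mathbb N$, $\lambda=\frac1{4t}$, and $\varepsilon\in(0,1)$. If an increasing family $\mathcal F$ does not contain $t$ pairwise disjoint sets, then there is $J$ with $|J|\le C(t,\varepsilon)$ such that
\[
\nu_\lambda\{U\colon U\setminus J\in\mathcal F\}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
By the mean value theorem, the derivative of $\nu_{\lambda'}(\mathcal F)$ is at most $1/\lambda$ at some $\lambda'\in[\lambda,2\lambda]$. Choose $\varphi$, depending on a set $J$ of bounded size, with $\nu_{\lambda'}(\varphi\ne1_{\mathcal F})\le\frac{\varepsilon}{2t}$.

Since $t\lambda'\le1$, one can couple $t$ random sets with law $\nu_{\lambda'}$ so that they are pairwise disjoint. At least one of them lies outside $\mathcal F$. Hence $\nu_{\lambda'}(\mathcal F^c)\ge\frac1t$, and $\nu_{\lambda'}(\varphi=0)\ge\frac1{2t}$.

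The events $\{\varphi=0\}$ and $\{U\setminus J\in\mathcal F\}$ are independent, and $\varphi\ne1_{\mathcal F}$ on their intersection. So the second event has $\nu_{\lambda'}$-measure at most $\varepsilon$. It is increasing, so its $\nu_\lambda$-measure is no larger.
\end{proof}

Let $\Lambda=(\Lambda_1,\ldots,\Lambda_r)$ be pairwise disjoint subsets of $[n]$. For $y,z\in\Omega$ and $\omega\subset[r]$, let $y^\omega$ be the point equal to $y$ on $\bigcup_{i\in\omega}\Lambda_i$ and to $z$ elsewhere. Set
\[
\Delta_\Lambda F(y,z):=\sum_{\omega\subset[r]}(-1)^{r-|\omega|}F(y^\omega).
\]
If $y$ and $z$ are independent with law $\mu$, then each $y^\omega$ has law $\mu$. The difference vanishes if $F$ does not depend on the coordinates in some $\Lambda_i$. In particular, it annihilates functions of degree at most $r-1$. If $F$ has degree at most $r$, it depends only on the coordinates of $y$ and $z$ in $\bigcup_i\Lambda_i$.

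Let $F$ have degree at most $r$, and let $\sigma<1$. A set $U$ is an \emph{$(a,\sigma)$-witness} for $F$ (in degree $r$) if it has a partition $\Lambda$ into $r$ parts such that
\[
(\mu\otimes\mu)\bigl(|\Delta_\Lambda F|>a\bigr)>\sigma.
\]
For $r=0$ this means that $U=\varnothing$ and $|F|>a$. In that case we regard $F$ as having any number of pairwise disjoint witnesses. By the union bound, a function that is $(a,\sigma)$-low off $\varnothing$ has no $(2^ra,2^r\sigma)$-witness. The following lemma is a converse.

\begin{lemma}\label{lem-dich}
Let $F$ have degree at most $r$. If $F$ does not have $t$ pairwise disjoint $(a,\sigma)$-witnesses, then $F$ is $(Ca,C\sigma)$-low off a set $J$ with $|J|\le C$, where $C=C(r,t)$.
\end{lemma}

\begin{proof}
The case $r=0$ is immediate. Let $r\ge1$, $\lambda=\frac1{4t}$, and $c=c(r,\lambda/r)$ as in \eqref{eq-PZ}. Apply Lemma~\ref{lem-family} with $\varepsilon=c/2$ to the family $\mathcal F$ of sets that contain a witness, and let $J$ be the resulting set.

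Independently for each coordinate outside $J$, put it into $\Lambda_i$ with probability $\lambda/r$, $1\le i\le r$, and into none of these sets with probability $1-\lambda$. Then $U=\bigcup_i\Lambda_i$ belongs to $\mathcal F$ with probability at most $c/2$.

Write $F=\sum_{|S|\le r}F_S(x_S)$, and put
\[
E_z(y):=\sum_{S\subset J^c,\ |S|=r}\ \sum_{T\subset S}(-1)^{r-|T|}F_S(y_T,z_{S\setminus T}).
\]
For fixed $z$ and $y_J$, the function $F-E_z$ has degree at most $r-1$ in $y_{J^c}$. The difference $\Delta_\Lambda F_S$ vanishes unless $S$ has exactly one element in each $\Lambda_i$. Therefore
\[
\mathbb E_\Lambda\,\Delta_\Lambda F(y,z)=\kappa E_z(y),\qquad\kappa:=r!\,(\lambda/r)^r.
\]

For fixed $y$ and $z$, the difference $\Delta_\Lambda F(y,z)$ has degree at most $r$ as a function of the independent choices that define $\Lambda$. If $\kappa|E_z(y)|>2a$, then \eqref{eq-PZ} gives
\[
\Prob_\Lambda\bigl(|\Delta_\Lambda F(y,z)|>a,\ U\notin\mathcal F\bigr)\ge c/2.
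\]
On the other hand, for each $\Lambda$ with $U\notin\mathcal F$ we have $(\mu\otimes\mu)(|\Delta_\Lambda F|>a)\le\sigma$. By Fubini's theorem,
\[
(\mu\otimes\mu)\bigl(|E_z(y)|>2a/\kappa\bigr)\le2\sigma/c.
\]
It remains to fix a value of $z$ for which the same bound holds in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{th-algebr}}

For $s=0$, alternative (a) holds. Let $s\ge1$ and $d=\max_je_j$. We use a large integer $K$, which is chosen at the end in terms of $N$. Constants $C$ may change from line to line. They depend only on $e_1,\ldots,e_s,D$, and \emph{not on $K$ or $N$}.

\medskip\noindent
\emph{Step 1: choice of a scale.}
Give the $j$th variable of $P$ the weight $e_j$, and write $\|\beta\|=\sum_j\beta_je_j$. Let $P_r$ be the weighted homogeneous component of $P$ of degree $r$. For $\|\beta\|\le r\le dD$, consider
\[
F_{r,\beta}:=(\partial^\beta P_r)(w)
\]
as a function of degree at most $r-\|\beta\|$. Let $M$ be the number of such pairs $(r,\beta)$. Let $C_1(t)$ be an integer that bounds the constants in Lemma~\ref{lem-dich} for all degrees up to $dD$. For $0\le i\le M+1$, define
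\[
\theta_i=K^{M+1-i},\qquad t_0=s(d+1)+1,\qquad t_{i+1}=t_i+MC_1(t_i),
\]
and put $B=K^{M+2}$. The numbers $t_i$ do not depend on $K$.

Let $\mathcal B_i$ be the set of pairs for which $F_{r,\beta}$ has $t_i$ pairwise disjoint $(\eta^{\theta_i},\sigma^{\theta_i})$-witnesses. These sets decrease with $i$, so $\mathcal B_i=\mathcal B_{i+1}$ for some $i\le M$. Put $\theta=\theta_{i+1}$, $\eta_1=\eta^\theta$, and $\sigma_1=\sigma^\theta$. Since $\eta_1,\sigma_1\le\frac12$, constant factors can be absorbed into powers of $\eta_1$ and $\sigma_1$. We say that a function is \emph{negligible} off a set if it is $(\eta_1^{K-C},\sigma_1^{K-C})$-low off that set.

Call the pairs in $\mathcal B_i$, and the corresponding functions, \emph{large}, and call the others \emph{small}. Lemma~\ref{lem-dich} gives a set $J$ with $|J|\le MC_1(t_i)$ such that:
\begin{itemize}
\item every small function is negligible off $J$;
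\item every large function has $t_0$ pairwise disjoint $(\eta_1,\sigma_1)$-witnesses that avoid $J$.
\end{itemize}
For the second property we used that at most $|J|$ of $t_{i+1}$ disjoint witnesses meet $J$.

The constants $F_{\|\beta\|,\beta}$ are the coefficients of $P$ multiplied by $\beta!$. If they are all small, then the coefficients are bounded by $\eta_1^{K-C}$, and (a) holds for large $K$.

Otherwise, let $r$ be the largest number for which some pair $(r,\beta^*)$ with $\|\beta^*\|=r$ is large. The components $P_{r'}$ with $r'>r$ have coefficients bounded by $\eta_1^{K-C}$. For $r'<r$, the function $P_{r'}(w)$ has degree at most $r-1$. The assumption on $P(w)$ now shows that $P_r(w)$ is negligible off $\varnothing$. For large $K$ it has no $(\eta_1,\sigma_1)$-witness, so $(r,0)$ is small.

Passing from $0$ to $\beta^*$ by one derivative at a time, we find $Q=\partial^\beta P_r$ such that $Q(w)$ is small and some $\partial_jQ(w)$ is large. Among such indices $j$ choose $j_0$ with the largest weight, and set $e=e_{j_0}$. The polynomial $Q$ is weighted homogeneous of degree $e+h$ for some $h\ge0$, and
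\begin{equation}\label{eq-negl}
Q(w)\ \text{ and all }\ \partial_jQ(w)\ \text{ with }e_j>e\ \text{ are negligible off }J.
\end{equation}

\medskip\noindent
\emph{Step 2: a decomposition outside one witness.}
Let $U=\Lambda_1\cup\ldots\cup\Lambda_h$ be an $(\eta_1,\sigma_1)$-witness for $\partial_{j_0}Q(w)$ that avoids $J$, and let $V=[n]\setminus(J\cup U)$. Fix $y,z\in\Omega$ for the moment. For $x\in\Omega_V$, let $(y^\omega,x)$ denote the point $y^\omega$ with its coordinates in $V$ replaced by $x$. For $T\subset[h]$, put
\[
w_{j,T}(x):=\sum_{\omega\subset T}(-1)^{|T\setminus\omega|}w_j(y^\omega,x).
\]
This function has degree at most $e_j-|T|$ in $x$, and $w_j(y^\omega,x)=\sum_{T\subset\omega}w_{j,T}(x)$. Consider
\[
R(x):=\sum_{\omega\subset[h]}(-1)^{h-|\omega|}Q\bigl(w(y^\omega,x)\bigr).
\]
By inclusion--exclusion, a monomial $w_{j_1}\cdots w_{j_m}$ of $Q(w)$ contributes to $R$ its coefficient times
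\begin{equation}\label{eq-leibniz}
\sum_{T_1\cup\ldots\cup T_m=[h]}w_{j_1,T_1}\cdots w_{j_m,T_m}.
\end{equation}

We discard the terms in which some $e_{j_i}-|T_i|$ is negative, since they vanish. If the sets $T_i$ overlap, the term has degree at most $e-1$. If they are disjoint, the numbers $e_{j_i}-|T_i|$ add up to $e$. When at least two of these numbers are positive, the term is a product of two functions with positive degree bounds adding up to $e$. In each remaining term one factor is $w_{j,T}$ with $e_j-|T|=e$, and the other factors are constants.

The total coefficient of such a factor $w_{j,T}$ is
\[
\gamma_{j,T}:=\Delta_{(\Lambda_i)_{i\notin T}}\bigl[\partial_jQ(w)\bigr](y,z).
\]
Indeed, $\partial_jQ$ has weighted degree $h-|T|$. When its difference is expanded as in \eqref{eq-leibniz}, only the terms with disjoint sets and constant factors survive, and these are exactly the terms in question. Thus
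\begin{equation}\label{eq-R}
R=\sum_{e_j=e}\gamma_{j,\varnothing}\,w_{j,\varnothing}
+\sum_{e_j>e,\ |T|=e_j-e}\gamma_{j,T}\,w_{j,T}
+\sum_{l\le C}\tilde u_l\tilde v_l+G_1,
\end{equation}
where $G_1$ has degree at most $e-1$. Each $\tilde u_l$ and $\tilde v_l$ is a product of boundedly many functions $w_{j,T}$, possibly multiplied by a coefficient of $Q$.

By \eqref{eq-negl}, we can write $Q(w)=G+E$, where $G$ has degree at most $e+h-1$ off $J$. Consequently,
\begin{equation}\label{eq-R2}
R=G_2+\sum_\omega(-1)^{h-|\omega|}E(y^\omega,x),
\end{equation}
where $G_2$ has degree at most $e-1$. Likewise, for $e_j>e$, the number $\gamma_{j,T}$ is a signed sum of values of the error term of $\partial_jQ(w)$.

Now let $y,z,x$ be independent and random. All points $y^\omega$ and $(y^\omega,x)$ have law $\mu$. Hence, outside an event of probability $\sigma_1^{K-C}$, we have
\begin{equation}\label{eq-good}
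|w(y^\omega,x)|\le\eta_1^{-1},\qquad
|E(y^\omega,x)|\le\eta_1^{K-C},\qquad
|\gamma_{j,T}|\le\eta_1^{K-C}\quad(e_j>e)
\end{equation}
for all $\omega$, $j$, and $T$. By Markov's inequality, the pairs $(y,z)$ for which \eqref{eq-good} fails with conditional probability greater than $\sigma_1^{K-C-1}$ have measure at most $\sigma_1$. Since $U$ is a witness, we can fix a pair $(y,z)$ outside this set with $|\gamma_{j_0,\varnothing}|>\eta_1$.

Compare \eqref{eq-R} with \eqref{eq-R2}, and divide by $\max_{e_j=e}|\gamma_{j,\varnothing}|>\eta_1$. The function $w_{j,\varnothing}$ is the restriction of $w_j$ to the slice $x_{J\cup U}=z_{J\cup U}$. We therefore obtain a vector $c^U$ with $|c^U|=1$ and a sum $S^U$ of at most $C$ products such that
\begin{equation}\label{eq-one}
\sum_{e_j=e}c^U_jw_j-S^U\quad\text{is negligible off }J\cup U.
\end{equation}
The two factors of each product have positive degree bounds adding up to $e$. They are bounded by $\eta_1^{-C}$ outside a set of measure $\sigma_1^{K-C}$.

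\medskip\noindent
\emph{Step 3: removal of the witnesses.}
Apply Step 2 to $t_0=s(d+1)+1$ disjoint witnesses. In any finite family of vectors in $\R^s$ one can select at most $s$ vectors so that each member of the family is a linear combination of them with coefficients in $[-1,1]$. For this, take a basis of the span of maximal volume and use Cramer's rule.

We make this selection $e+1$ times from the vectors $c^U$, each time removing the selected ones. This gives disjoint groups of witnesses $\mathcal I_1,\ldots,\mathcal I_{e+1}$, and at least one vector $c$ is left over. For each $i$, the vector $c$ is a combination of the $c^U$, $U\in\mathcal I_i$, with coefficients in $[-1,1]$. Let $V_i$ be the union of the sets in $\mathcal I_i$, and put $F=\sum_{e_j=e}c_jw_j$. By \eqref{eq-one},
\[
F=S_i+G_i+E_i,\qquad 1\le i\le e+1.
\]
Here $S_i$ is a sum of at most $C$ products of the same kind as before, $G_i$ has degree at most $e-1$ for every fixed value of $x_{J\cup V_i}$, and $\mu(|E_i|>\eta_1^{K-C})\le\sigma_1^{K-C}$.

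For $\varnothing\ne T\subset[e+1]$, let $x^T$ be obtained from $x$ by replacing its coordinates in $J\cup\bigcup_{i\in T}V_i$ by those of a point $z$. Differences along the $e+1$ disjoint sets $V_i$ annihilate $F$. Thus, on the slice $x_J=z_J$,
\[
F(x)=\sum_{T\ne\varnothing}(-1)^{|T|+1}F(x^T).
\]
In the term with index $T$, use the decomposition with $i=\min T$. Then $G_i(x^T)$ has degree at most $e-1$ in $x$.

For independent random $x$ and $z$, each $x^T$ has law $\mu$. By Fubini's theorem we can fix $z$ so that, outside a set of $x$ of measure $\sigma_1^{K-C}$, all factors in the sums $S_i(x^T)$ are bounded by $\eta_1^{-C}$ and all $E_i(x^T)$ are bounded by $\eta_1^{K-C}$. This proves (b), with $p$ a sufficiently large constant independent of $K$, and with $K\ge N+C$. Note that $N\theta\le K^{M+1}\le B$.
\qed

\section{Proofs of Theorems \ref{th-main} and \ref{th-finite}}\label{sect-main}

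We need the following form of the \L ojasiewicz inequality.

\begin{lemma}\label{lem-loj}
For every polynomial mapping $\varphi$ between Euclidean spaces there is $L$ such that, if $\eta\in(0,\frac12]$, $|a|\le\eta^{-1}$, and $|\varphi(a)|\le\eta^L$, then $\varphi$ has a zero $a'$ with $|a-a'|\le\eta$.
\end{lemma}

\begin{proof}
Consider the minimum of $\min(1,|\varphi|)$ over the compact set of those $a$ with $|a|\le\eta^{-1}$ whose distance from the zero set is at least $\eta$. We take it to be $1$ if this set is empty. It is a positive, nondecreasing, semialgebraic function of $\eta$. Hence it exceeds $\eta^L$ on $(0,\frac12]$ for some $L$; see \cite[Section 2.6]{BCR}.
\end{proof}

We may assume that all factors are finite and all their points have positive probability. Indeed, each summand of $f$ can be approximated in probability by a function that is measurable with respect to finite partitions of the factors. Null cells can be merged with other cells. This reduction changes only the value of $B$.

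In both proofs we allow the components of $f$ to have different degree bounds $\mathbf d=(d_1,\ldots,d_k)$, with $0\le d_i\le d$. Write $f=(a,w)$, where $a$ consists of the components with $d_i=0$, which are constants. The \emph{type} of $\mathbf d$ is the vector $(n_d,\ldots,n_1)$, where $n_e$ is the number of indices with $d_i=e$. Types are well-ordered lexicographically. We argue by induction on the type, for all $k$ and all equations simultaneously.

\subsection{Proof of Theorem \ref{th-main}}

We prove the theorem with the additional conclusion that, on each leaf, $\Phi_i$ has weighted degree at most $d_i$. Constants $C$ depend only on $\mathbf d$ and $H$.

Let $P=H(a,\cdot)$. The coefficient vector $\varphi(a)$ of $P$ is a polynomial function of $a$, and it is bounded by $\eta^{-C_0}$ for some integer $C_0=C_0(H)\ge1$. Apply Theorem~\ref{th-algebr} with $\eta^{C_0}$ in place of $\eta$ and with a parameter $N$ to be chosen. We take $B$ to be at least $C_0$ times the constant given by that theorem.

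In case (a) we have $|\varphi(a)|\le\eta^N$. For large $N$, Lemma~\ref{lem-loj} gives $a'$ with $|a-a'|\le\eta$ and $H(a',\cdot)\equiv0$. Then $g=(a',w)$ is a tree with one leaf, as required. This also covers the zero type.

In case (b) we have $\eta_1=\eta^{C_0\theta}$ and $\sigma_1=\sigma^\theta$, so that $\eta^B\le\eta_1^N$ and $\sigma^B\le\sigma_1^N$. Changing signs if necessary, assume that $c_{j_0}=1$. Then
\begin{equation}\label{eq-subst}
w_{j_0}=-\sum_{j\ne j_0}c_jw_j+\sum_lu_lv_l+G+E,
\end{equation}
where $G$ has degree at most $e-1$ on each slice $x_J=\xi$, and $\mu(|E|>\eta_1^N)\le\sigma_1^N$. Introduce the new tuple
\[
f'=\bigl(a,\ (c_j)_{j\ne j_0},\ (w_j)_{j\ne j_0},\ (u_l),\ (v_l),\ G\bigr).
\]
Let $\Psi$ be the polynomial mapping that recovers $f$ from $f'$ by formula \eqref{eq-subst} with $E$ omitted. It respects the weighted degrees. It is surjective, because $G$ enters as a free summand. Hence $H'=H\circ\Psi$ has a zero.

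On each slice $x_J=\xi$, the tuple $f'$ has smaller type than $f$: one function of degree $e$ has been removed, and only functions of lower degree have been added. Since $p$ does not depend on $N$, the degree vector of $f'$ and the mapping $\Psi$ belong to a finite list that does not depend on $N$. Let $B'\ge1$ be a constant for which the induction hypothesis holds for every item of this list.

Outside an event $\mathcal E$ of probability at most $3\sigma_1^N$, we have
\begin{equation}\label{eq-new}
|f'|\le\eta_1^{-C},\qquad
|f-\Psi(f')|\le\eta_1^N,\qquad
|H'(f')|\le\eta_1^{N-C}.
\end{equation}
Here the bound for $G$ follows from \eqref{eq-subst}. Put $\sigma'=\sigma_1^3$ and $\eta'=\eta_1^{C'}$. The constant $C'\ge C$ is chosen so that, for $|f'|\le\eta_1^{-C}$, a change of $f'$ by at most $\eta'$ changes $\Psi(f')$ by at most $\eta_1^2$.

Call $\xi$ good if $\mu(\mathcal E\mid x_J=\xi)\le(\sigma')^{B'}$. We now fix $N$ so large that $\eta_1^{N-C}\le(\eta')^{B'}$ and $3\sigma_1^{N-3B'}\le\sigma_1^2$. By Markov's inequality, the values $\xi$ that are not good have total probability at most $\sigma_1^2$.

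The required tree first queries the coordinates in $J$. If $\xi$ is good, the induction hypothesis with parameters $\eta',\sigma'$ gives a tree $g'_\xi$ with $H'(g'_\xi)=0$, and we put $g=\Psi(g'_\xi)$ on this slice. On the other slices we let $g$ be a fixed point of $Y$. The depth is at most $p+B'$, and the leaves have the required form. Finally, $|f-g|\le\eta_1^N+\eta_1^2\le\eta$ outside a set of measure at most
\[
\sigma_1^2+\sigma'+(\sigma')^{B'}\le\sigma_1^2+2\sigma_1^3\le\sigma.
\]
Increasing $B$ so that $B\ge p+B'$ completes the induction.
\qed

\subsection{Proof of Theorem \ref{th-finite}}

To preserve the degree, we correct all slices at once. The theorem is the case $I=\varnothing$ of the following assertion.

\smallskip
\emph{For every $\mathbf d$, every $\iota\ge0$, and every finite set $\mathcal H$ of polynomials, there is $B$ with the following property. Let $|I|\le\iota$, and let $H_\xi\in\mathcal H$ be given for each $\xi\in\Omega_I$. Suppose that $f$ has degrees at most $\mathbf d$ and
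\[
\mu\bigl(|f|>\eta^{-1}\ \text{or}\ |H_\xi(f)|>\eta^B\bigm|x_I=\xi\bigr)\le\sigma^B\quad\text{for all }\xi.
\]
Then there is $g$ of degrees at most $\mathbf d$ such that $H_{x_I}(g(x))=0$ for all $x$, and $\mu(|f-g|>\eta\mid x_I=\xi)\le\sigma$ for all $\xi$.}
\smallskip

Constants may now depend on $\mathbf d,\iota,\mathcal H,q$, but not on $N$. Apply Theorem~\ref{th-algebr} on each slice $x_I=\xi$ to the polynomial $H_\xi(a,\cdot)$, as in the preceding proof. If (a) holds on every slice, apply Lemma~\ref{lem-loj} to the mapping formed by the coefficients of all these polynomials. There are finitely many possibilities for this mapping, and we again obtain $g=(a',w)$.

Suppose that (b) holds on some slice, with a set $J\subset I^c$, and put $I'=I\cup J$. Regard $u_l$ and $v_l$ as functions on $\Omega$ that do not depend on $x_I$. Being low can be checked on one slice, so \eqref{eq-subst} holds on all of $\Omega$. The error $E$ depends only on the coordinates outside $I'$, and $G$ has degree at most $e-1$ on each slice of $I'$. Restricting \eqref{eq-subst} to one such slice shows that $E$ has degree at most $e$. Hence $G$ has degree at most $e$ on $\Omega$.

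Choose $\kappa=\kappa(p,q)$ with $pq\,2^{2-\kappa}\le1$. From each $\Omega_j$, $j\in J$, delete the points of probability less than $\sigma_1^\kappa$. The total probability lost is at most $pq\sigma_1^\kappa\le\sigma_1^2$. Let $\Omega'$ be the remaining product space, with the conditional measure. Each remaining value of $x_J$ had probability at least $\sigma_1^{\kappa p}$. Therefore, on \emph{every} slice of $I'$ in $\Omega'$, the bounds for $f$, $H_\xi(f)$, $u_l$, $v_l$, and $E$ fail with probability at most $\sigma_1^{N-C}$.

Fix $z\in\Omega'_{I'}$, and expand $G$ on $\Omega'$ as
\begin{equation}\label{eq-expand}
G(x)=\sum_{T\subset I',\ |T|\le e}\ \sum_\zeta1_{\{x_T=\zeta\}}\,G_{T,\zeta},
\qquad
G_{T,\zeta}:=\sum_{T'\subset T}(-1)^{|T\setminus T'|}G(\zeta_{T'},z_{I'\setminus T'},\cdot\,).
\end{equation}
Here $\zeta$ runs over the points of $\Omega'_T$ that differ from $z$ in every coordinate of $T$. The function $G_{T,\zeta}$ depends on the coordinates outside $I'$. Its degree is at most $e-|T|$ if $T\ne\varnothing$, and at most $e-1$ if $T=\varnothing$. It is a signed sum of restrictions of $G$ to slices, so it is bounded by $\eta_1^{-C}$ outside a set of measure $\sigma_1^{N-C}$.

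Form $f'$ as before, with the family $(G_{T,\zeta})$ in place of $G$. Its type is smaller than that of $f$. For $\xi'\in\Omega'_{I'}$, let $\Psi_{\xi'}$ be the polynomial mapping defined by \eqref{eq-subst} and \eqref{eq-expand}, with $E$ omitted and $x_{I'}=\xi'$. Put $H'_{\xi'}=H_{\xi'_I}\circ\Psi_{\xi'}$. The degree vector of $f'$ and these polynomials belong to finite lists independent of $N$, and $|I'|\le\iota+p$. On every slice, the analogue of \eqref{eq-new} holds outside a set of measure $\sigma_1^{N-C}$.

Choose $\eta'$ and $\sigma'$ as before. For large $N$, the induction hypothesis gives a tuple $g'$ on $\Omega'$, and we set
\[
g(x)=\Psi_{x_{I'}}\bigl(g'(x)\bigr).
\]
The indicator in \eqref{eq-expand} has degree $|T|$, so $g$ has degrees at most $\mathbf d$. It also satisfies the required equations. Extend $g$ to $\Omega$ by mapping each deleted point of $\Omega_j$ to a retained one. This preserves the degrees and the equations. On each slice of $I$, we have $|f-g|\le\eta$ outside a set of measure at most $\sigma_1^2+2\sigma_1^3\le\sigma$.
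\qed

\section{Proofs of the corollaries}\label{sect-cor}

\subsection{Proof of Corollary \ref{cor-cube}}

We use the following consequence of \cite[Theorem~1.6]{MNV}. Suppose that a multilinear polynomial of degree $r$ in independent random signs has $t$ monomials of degree $r$, on disjoint sets of variables, with coefficients of absolute value at least $1$. Then the probability that it lies in a given interval of length $1$ is at most $o_r(1)$ as $t\to\infty$.

\begin{lemma}\label{lem-cube}
For $r\ge0$ and $\delta>0$ there is $K$ with the following property. If $F$ has degree at most $r$ on the uniform cube and $\mu(|F|\le\varepsilon)\ge\delta$, then $\|F\|_{L^2(Q)}\le K\varepsilon$ on some subcube $Q$ of codimension at most $K$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. We may assume that $\delta<c:=c(r,\frac12)$.

Let $\sigma\in(0,1)$ and $a=2^{r+2}\varepsilon/\sqrt\sigma$. Suppose that $F$ has $t$ disjoint $(a,\sigma)$-witnesses. Each of the corresponding differences has $L^2$-norm at least $a\sqrt\sigma$. By \eqref{eq-PZ}, it is at least $2^{r+1}\varepsilon$ in absolute value with probability at least $c$. These $t$ events are independent.

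Generate a uniform point $x$ from independent uniform points $y,z$ as follows. On each of the $rt$ blocks take $y$ or $z$ according to an independent random sign, and elsewhere take $z$. Given $y$ and $z$, the value $F(x)$ is a multilinear polynomial of degree at most $r$ in the signs. The coefficient of the monomial belonging to a witness is $\pm2^{-r}\Delta_\Lambda F(y,z)$. The law of large numbers and the result just quoted give $\mu(|F|\le\varepsilon)<\delta$ for some $t=t(r,\delta)$ that does not depend on $\sigma$. So for this $t$ there are no $t$ disjoint witnesses.

Take $\sigma=\delta/(2C)$, where $C=C(r,t)\ge1$ is the constant of Lemma~\ref{lem-dich}. Then $F=G+E$ is $(Ca,\delta/2)$-low off a set $J$ with $|J|\le C$. Since $E$ has degree at most $r$, \eqref{eq-PZ} gives $\|E\|_2\le2Ca$. Choose a slice of $J$ on which $|F|\le\varepsilon$ with probability at least $\delta$. On it, $|G|\le\varepsilon+Ca$ with probability at least $\delta/2$. Apply the induction hypothesis to $G$, and note that restriction to a subcube of codimension $m$ increases the $L^2$-norm of $E$ by a factor of at most $2^{m/2}$.
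\end{proof}

Apply the lemma to $F=H(f)$. On the resulting subcube $Q$, we have $\|H(f)\|_2\le K\varepsilon$ and $\|f\|_2\le2^{K/2}$. Let $B$ be the constant of Theorem~\ref{th-finite} for $q=2$. Take $\sigma=\frac12c(d,\frac12)$ and $\eta=\varepsilon^{1/(2B)}$.

If $\varepsilon\le\varepsilon_0(d,H,\delta)$, Chebyshev's inequality gives \eqref{eq-hyp} on $Q$. We obtain $g\colon Q\to Y$ of degree at most $d$ that satisfies \eqref{eq-concl}. By \eqref{eq-PZ}, $\|f_i-g_i\|_{L^2(Q)}\le2\eta$ for each $i$. For $\varepsilon>\varepsilon_0$, a constant $g$ suffices. The corollary follows, with $\alpha=1/(2B)$ and a larger $K$.
\qed

\subsection{Proof of Corollary \ref{cor-top}}

Let $g$ be given by Theorem~\ref{th-main}. By Fubini's theorem there are a leaf, with set of queried coordinates $J$, and a slice $x_J=\xi$ in this leaf on which $|f-g|\le\eta$ with probability at least $1-\sigma$. On this slice $g=\Phi(w)$.

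Let $\widehat\Phi$ be the part of $\Phi$ of weighted degree $d$, and let $L=\{c\colon\sum_ic_i\widehat\Phi_i=0\}$. For $c\in L$, the function $\sum_ic_ig_i$ has degree at most $d-1$ on the slice. It remains to show that the $\widehat\Phi_i$ span a space of dimension at most $\binom{d+m-1}{d}$.

Since $\Phi$ maps into $Y$, its components have transcendence degree at most $m$. The same is true of the $\widehat\Phi_i$, because algebraic independence of leading parts implies algebraic independence of the polynomials. Replacing the $j$th variable by its $e_j$th power preserves all algebraic relations. So we may assume that the $\widehat\Phi_i$ are forms of degree $d$, not all zero, of transcendence degree $m'\le m$.

Choose a point $t$ at which $\widehat\Phi(t)\ne0$ and the differential of $\widehat\Phi$ has rank $m'$. By Euler's identity, $t$ is not in the kernel of this differential. Hence $t$ lies in an $m'$-dimensional subspace $\Pi$ on which the differential is injective. The Zariski closure of the image of $\widehat\Phi$ is irreducible of dimension $m'$, so $\widehat\Phi(\Pi)$ is Zariski dense in it. Therefore restriction to $\Pi$ is injective on the span of the $\widehat\Phi_i$. The forms of degree $d$ on $\Pi$ make up a space of dimension $\binom{d+m'-1}{d}\le\binom{d+m-1}{d}$.
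\qed

\section{Examples}\label{sect-ex}

\begin{example}\label{ex-triangle}
The degree cannot be preserved on general product spaces. Let
\[
Y=\{t\in\{0,1\}^3\colon t_1t_2t_3=0\}.
\]
By the construction of Ruzsa and Szemer\'edi \cite{RSz}, for every $B$ there are arbitrarily small $\delta$ and tripartite graphs with the following properties. The parts $\Omega_1,\Omega_2,\Omega_3$ have a common size $m$, there are at most $(\delta/25)^Bm^3$ triangles, and at least $\delta m^2$ edges must be deleted to destroy all of them.

Give the parts the uniform measures, and let $f(x)$ consist of the indicators of the three edges between $x_1,x_2,x_3$. Then $f$ has degree at most $2$, and \eqref{eq-hyp} holds with $\eta=\frac12$ and $\sigma=\delta/25$.

Suppose that $g\colon\Omega\to Y$ has degree at most $2$ and satisfies \eqref{eq-concl}. Then $F=f-g$ is nonzero with probability at most $\sigma$. Take $\Lambda_i=\{i\}$. By Markov's inequality, there is $z$ with $F(z)=0$ and
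\[
\sum_{|\omega|\in\{1,2\}}\mu\bigl(y\colon F(y^\omega)\ne0\bigr)\le12\sigma.
\]
Delete the edge $y_iy_j$ whenever $F(y^\omega)\ne0$ for some nonempty $\omega\subset\{i,j\}$. At most $24\sigma m^2<\delta m^2$ edges are deleted, so some triangle $y$ survives. Since $\Delta_\Lambda F=0$, we have $F(y)=0$. Thus $g(y)=(1,1,1)\notin Y$, a contradiction.

We do not know whether the degree can be preserved on all product spaces with non-polynomial bounds. By the same argument, such a result would contain the triangle removal lemma.
\end{example}

\begin{example}\label{ex-loss}
The following standard example (compare \cite{DFH}) shows that the probabilities in \eqref{eq-hyp} and \eqref{eq-concl} cannot be of the same order. Let $Y=\{0,1\}$ and $f=x_1+\ldots+x_n$, where the $x_i$ are Bernoulli variables with mean $\lambda/n$ and $\lambda$ is small. Then $\mu(f\notin Y)\le\lambda^2/2$. A $Y$-tree of depth $B$ is constant on the leaf reached by the answers $0,\ldots,0$, and this leaf has probability at least $1-B\lambda/n$. For large $n$, the tree therefore differs from $f$ with probability at least $\lambda/2$.
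\end{example}

\begin{example}\label{ex-address}
Let $x_1$ be uniform on $\{2,\ldots,n\}$, and let $x_2,\ldots,x_n$ be random signs. The function
\[
f(x)=\sum_{j=2}^n1_{\{x_1=j\}}\,x_j
\]
has degree $2$, takes values in $Y=\{\pm1\}$, and is a decision tree of depth $2$. A function of $B$ fixed coordinates agrees with it with probability at most $\frac12+\frac{B}{n-1}$. So the queries in Theorem~\ref{th-main} must be adaptive.
\end{example}

\begin{example}\label{ex-halfline}
Let $Y=[0,\infty)$ and $f=T+n^{-1/2}(x_1+\ldots+x_n)$ on the uniform cube. Then $f\in[0,2T]$ outside a set of measure $2\exp(-T^2/2)$. Thus the hypothesis of Theorem~\ref{th-main}, stated with $\operatorname{dist}(f,Y)$, holds for $\eta=\frac1{2T}$, $\sigma=\frac12$, and any given $B$, once $T$ is large. A nonnegative affine function on $\R^s$ is constant, so every $Y$-tree of degree $1$ is constant on its leaves. By the central limit theorem, \eqref{eq-concl} fails for large $T$ and $n$. Hence the theorem does not extend from polynomial equations to polynomial inequalities.
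\end{example}

\end{document}
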